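\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Time-optimal state conversion between a continuous variable and qubits with ordinary atom--field coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the conversion of a field mode into a qubit register by the ordinary Jaynes--Cummings interaction of strength $\Omega$, when gates inside the register are free. All states with at most $N<2^K$ photons can be converted exactly with $K+1$ qubits in a time below $\pi\sqrt N/\Omega$. In time $(2\sqrt N+x)/\Omega$ the best possible fidelity tends to the normal distribution function $\Phi(x)$, and $K+3$ qubits attain it. Zero error requires a strictly larger leading constant. The normal law also holds for Rabi gates of total amplitude $\frac\pi2(\sqrt N+x/2)$. We further obtain the optimal fidelity for hot thermal states, and the asymptotically exact cost of loading $K$ qubits into one mode under any encoding.
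\end{abstract}

\section{Introduction}

Qubits are convenient for storage and logic, while a continuous variable such as a mode of light is convenient for transmission. A device that uses both needs a conversion between them. Chen, Han and Jiang \cite{CHJ} gave one that writes the photon number $n<2^K$ in binary on $K$ qubits and leaves the field in the vacuum. It is exact on these states, and has fidelity $\sqrt{1-v^{2^K}}$ on a thermal state with Boltzmann ratio $v$. Its $k$-th step, however, needs an intensity-dependent process that absorbs $2^{k-1}$ photons at once. A related binary map appears in \cite{QMChen}.

Other schemes use more common couplings. Transfer into an atomic beam \cite{Fiurasek} or a collective spin \cite{DM} takes one atom per photon. The Law--Eberly sequence \cite{LE} prepares or removes a \emph{known} $N$-photon state in a time up to about $\pi\sqrt N/\Omega$. Jaynes--Cummings (JC) control is also known to be universal \cite{universal}. Hastrup et al.\ \cite{Hastrup} gave an approximate conversion with $2K$ Rabi gates, developed further in \cite{Liu,Bierman}. The closest work is that of Furches and Ortiz Marrero \cite{FO}. They show that loading $K$ qubits into one mode needs a total Rabi amplitude of order $2^{K/2}$, and they match this order up to logarithmic factors in the error. This leaves open the constant and the true dependence on the fidelity.

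Here we determine both. We first realize the binary map of \cite{CHJ} exactly with one-photon JC pulses and one extra qubit (Theorem~\ref{exact}). We then reduce the time to its optimal leading order (Theorem~\ref{approx}) and solve the thermal example (Theorem~\ref{thermal}). The main result is the optimal fidelity for general states, with the time resolved to an additive $o(1)/\Omega$ (Theorem~\ref{normal}). Exact conversion turns out to be slower by a constant factor (Theorem~\ref{zero}). Finally we find the sharp constant in the one-mode problem of \cite{FO} (Theorem~\ref{reverse}).

Our cost is the interaction with the field. As is usual in time-optimal control \cite{KBG,Bennett}, gates inside the register are free. This resource is not used by the circuits of \cite{CHJ,Hastrup,FO}, although the lower bounds of \cite{FO} allow it.

We write $a$ for the annihilation operator and $\ket-,\ket+$ for the levels of a qubit. The quadrature $X_\varphi=(ae^{-i\varphi}+a^\dagger e^{i\varphi})/2$ has variance $1/4$ in the vacuum, and $\Phi$ is the standard normal distribution function. Throughout, $1\le N<2^K$.

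\section{The conversion scheme}

One qubit of the register, the probe, is coupled to the field. A scheme $U$ is a fixed finite sequence of register unitaries and of interactions of one of the two kinds
\begin{equation}
\exp[-i\Omega\tau(a\sigma_++a^\dagger\sigma_-)]\quad\text{(JC)},\qquad
\exp[\sigma_z(\beta a^\dagger-\beta^*a)]\quad\text{(Rabi)}.
\end{equation}
Let $T=\sum\tau$ be the total time and $\Lambda=\sum|\beta|$ the total amplitude. To treat both kinds together we define the \emph{reach}
\begin{equation}
s=\Omega T/2\quad\text{(JC)},\qquad s=2\Lambda/\pi\quad\text{(Rabi)}.
\end{equation}
In $\ket{m,j}$ the field has $m$ photons, $K$ qubits called the counter hold $j$ in binary, and all other qubits are in $\ket-$. The conversion fidelity is
\begin{equation}
\F=\min_\psi\Big|\sum_n\psi_n^*\bra{0,n}U\ket{\psi,0}\Big|^2 ,
\end{equation}
where $\psi=\sum_{n\le N}\psi_n\ket n$ is a unit vector. We also use the probability $P$ that the residue field is the vacuum; its square root is the measure $F'$ of \cite{CHJ}. Every input with at most $N$ photons has $P\ge\F$. Our limits on conversion are proved for $P$, with any number of extra qubits.

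\paragraph{Finite speed.}
The JC model is a Dirac equation \cite{Bermudez}, and so has a light cone. With $X=X_0$ we have $a=X+\frac12\partial_X$. During a pulse,
\[
\partial_t\Psi=-i\Omega X\sigma_x\Psi+\tfrac\Omega2\sigma_y\partial_X\Psi,\qquad
\partial_t|\Psi|^2=\tfrac\Omega2\,\partial_X(\Psi^\dagger\sigma_y\Psi).
\]
The current is at most $\frac\Omega2|\Psi|^2$ in modulus, so the probability of $X<r-\Omega t/2$ does not increase with $t$. This computation is valid for finite superpositions of number states and extends to all states by continuity. The same holds for every $X_\varphi$, since a phase of $a$ can be absorbed in $\sigma_\pm$. A Rabi gate shifts $X_\varphi$ by $\pm\mathrm{Re}(\beta e^{-i\varphi})$, and register gates leave its distribution unchanged. Hence, for all $r$ and $\varphi$,
\begin{equation}\label{cone}
\Pr{}_{\rm out}\big(X_\varphi<r-h(\varphi)\big)\le\Pr{}_{\rm in}(X_\varphi<r),
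\end{equation}
where $h=s$ for JC pulses and $h(\varphi)=\sum|\mathrm{Re}(\beta e^{-i\varphi})|$ for Rabi gates. In both cases $h(\varphi+\pi)=h(\varphi)$, and the mean of $h$ over $\varphi$ is $s$.

Take $\varphi$ with $h(\varphi)\le s$, and put $p=\Pr_{\rm in}(X_\varphi<r)$. Split the output vector at $X_\varphi=r-s$. The lower part has norm at most $\sqrt p$. The vacuum has weight $\Phi(2s-2r)$ on the upper region. Therefore
\begin{equation}\label{conv}
\sqrt P\le\sqrt{\Phi(2s-2r)}+\sqrt p .
\end{equation}

\paragraph{The model evolution.}
For piecewise continuous weights $0\le b_j(t)\le1$, consider
\begin{equation}\label{model}
\frac{d\Psi}{dt}=G\Psi,\qquad G=aB^\dagger-a^\dagger B,\qquad B=\sum_{j\ge1}b_j\ket{j-1}\bra j .
\end{equation}
The weights may also depend on the values of further control qubits. This evolution conserves $m+j$. We show that, run for a duration $s$, it is approximated arbitrarily well by schemes of reach $s$ of either kind. The only additional qubit is the probe.

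Up to phase gates on the probe, a JC pulse of reach $t$ is $e^{2tL}$ with $L=a\sigma_+-a^\dagger\sigma_-$. Define angles by
\begin{equation}\label{angles}
\gamma_0=0,\qquad 2\sin\gamma_j\cos\gamma_{j-1}=b_j .
\end{equation}
By induction there is a solution with $0\le\gamma_j<\pi/4$. (This is a special case of Ando's dilation \cite{Ando}.) Let the register gate $V$ rotate each plane spanned by $\ket j\ket-$ and $\ket{j-1}\ket+$, so that
\[
V\ket j\ket-=\cos\gamma_j\ket j\ket-+\sin\gamma_j\ket{j-1}\ket+ .
\]
Then $\bra-V^\dagger\sigma_-V\ket-=B/2$. Put $A_1=2V^\dagger LV$ and $A_2=\sigma_zA_1\sigma_z$. Their mean is diagonal in the probe, and on the probe state $\ket-$ it equals $G$.

For Rabi gates define
\[
Z_\varphi=-\frac2\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\Big[(e^{-i\varphi}B)^{2k+1}+\mathrm{h.c.}\Big].
\]
The sum is finite because $B$ is nilpotent. For a scalar $B=e^{i\theta}$ it would be the Fourier series of $-\mathrm{sgn}\cos(\theta-\varphi)$, whose Abel means are bounded by $1$. By the Sz.-Nagy theorem \cite{Nagy}, the powers of a contraction are compressions of the powers of one unitary. Hence $\|Z_\varphi\|\le1$. The operator with probe blocks
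\[
\begin{pmatrix}Z_\varphi&\sqrt{1-Z_\varphi^2}\\ \sqrt{1-Z_\varphi^2}&-Z_\varphi\end{pmatrix}
\]
is Hermitian, unitary and traceless, so a register gate conjugates $\sigma_z$ into it. Averaging over the sign of its off-diagonal blocks gives the generator $Z_\varphi(e^{i\varphi}a^\dagger-e^{-i\varphi}a)$ per unit amplitude, on the probe state $\ket-$. The mean of this generator over $2^K+1$ equally spaced $\varphi$ is $\frac2\pi G$.

In both cases $G$ is thus a finite average of generators available at unit cost in reach. Approximate the weights by piecewise constant ones, and replace each step of length $\delta$ by the product of the corresponding pulses. The model trajectory has bounded photon number, so each step makes an error $O(\delta^2)$ on it. These errors add, by unitarity, and their sum vanishes as $\delta\to0$. This proves the claim.

\paragraph{Three elementary facts.}
First, it is enough to empty each number state. Suppose that the vacuum component of $U\ket{n,0}$ is $\ket0\ket{\chi_n}$, and that the $\chi_n$ are orthogonal. A last register gate sends $\chi_n$ to $\|\chi_n\|\ket n$, and then
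\begin{equation}\label{reduce}
\F=\min_{n\le N}\|\chi_n\|^2 .
\end{equation}
Second, we use Duhamel's bound. A curve $u(t)$ stays within $\int\|\dot u-Gu\|dt$ of the solution of (\ref{model}) with the same initial value. We call $\|\dot u-Gu\|$ its defect.

Third, if $m$ is Poisson or binomial with mean at most $\rho^2$, then
\begin{equation}\label{tail}
\Pr(m\ge\nu^2)\le e^{-(\nu-\rho)^2}\qquad(\nu\ge\rho).
\end{equation}
This follows from $\langle z^m\rangle\le e^{\rho^2(z-1)}$ with $z=\nu/\rho$ and $\ln z\ge1-1/z$.

\section{Conversion of the thermal state}

The thermal state $(1-v)\sum v^n\ket n\bra n$, of mean photon number $\bar n=v/(1-v)$, is a mixture of number states. We therefore begin with $\ket n$, $n\le N$, and set all weights with $j>N$ to zero. The counter can imitate a second mode, which a beam splitter swaps with the field \cite{PK}. With $\sqrt j$ in place of $b_j$ and an angle $\theta$ in place of $t$, Eq.~(\ref{model}) has the solution
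\begin{equation}\label{bs}
\Xi_n(\theta)=\sum_j\binom nj^{1/2}\sin^j\theta\,\cos^{n-j}\theta\,\ket{n-j,j},\qquad \Xi_n(\pi/2)=\ket{0,n}.
\end{equation}

Take $b_j=(1+\eta)\sqrt{j/N}$. For small $\eta>0$ the recursion (\ref{angles}) is still solvable, by continuity. The swap is then complete at $s_0=\pi\sqrt N/(2+2\eta)$.

With JC pulses the remaining product-formula error can be removed. The operators $A_1,A_2$ preserve the finite-dimensional space of at most $N$ excitations, counting field, counter and probe. Let $\mathcal G$ be the connected Lie group that they generate there. It contains $e^{s_0(A_1+A_2)/2}$, and the Lie product formula converges to this element in $\mathcal G$. By the Chow--Rashevskii theorem \cite{AS}, for any $\eta'>0$ the finite products $\prod_l e^{t_lA_{i_l}}$ with $\sum|t_l|<\eta'$ fill a neighbourhood of the identity in $\mathcal G$. Negative $t_l$ are available because $\sigma_zL\sigma_z=-L$. A fine enough product can thus be completed to the exact swap at an extra reach $\eta'$. Taking $\eta'$ small gives the following.

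\begin{theorem}\label{exact}
With $K+1$ qubits, a finite sequence of JC pulses achieves $\F=1$ in time $T<\pi\sqrt N/\Omega$.
\end{theorem}

For $N=2^K-1$ this gives $F'\ge\sqrt{1-v^{2^K}}$ on the thermal state, the value of \cite{CHJ}, with no multiphoton interaction.

The swap can be accelerated, because large $j$ is unlikely at small $\theta$. For $\lambda>0$ put
\[
\kappa(\theta)=\min\{\sqrt N,\ \sqrt N\sin\theta+\lambda+1\},\qquad
b_j=\min\{1,\sqrt j/\kappa\},\qquad dt=\kappa\,d\theta .
\]
The reach is at most $\sqrt N+\frac\pi2(\lambda+1)$. In the variable $\theta$, the generator differs from the beam splitter only on the links $j-1\leftrightarrow j$ with $\sqrt j>\kappa$, and there by matrix elements of size at most $N$. Both ends of such a link have counter value at least $(\sqrt N\sin\theta+\lambda)^2$. By (\ref{tail}), the defect of $\Xi_n$ is at most $2Ne^{-\lambda^2/2}$. The final vector is therefore within $\pi Ne^{-\lambda^2/2}$ of $\ket{0,n}$. We choose $\lambda^2=\ln(10N^2/\varepsilon)$. Since $\pi^2<10$, this leaves room for the product-formula error.

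\begin{theorem}\label{approx}
For $0<\varepsilon<1$ and either kind of interaction, $K+1$ qubits achieve $\F\ge1-\varepsilon$ with
\[
s\le\sqrt N+\frac\pi2\Big(1+\sqrt{\ln(10N^2/\varepsilon)}\Big).
\]
\end{theorem}

The price of accuracy is thus additive. In the JC case $\kappa\|A_i\|\le2N$ on the space in use, and the generator is $2N$-Lipschitz in $\theta$. So $M$ equal steps make an error $O(N^2/M)$, and $O(N^2/\sqrt\varepsilon)$ pulses suffice.

Now let $\bar n\to\infty$ with $\xi=s^2/\bar n$ fixed. Theorem~\ref{approx} with $N=\lfloor(s-\ln s)^2\rfloor$ and $\varepsilon=1/N$ stays within reach $s$. It gives $P\ge(1-\varepsilon)(1-v^{N+1})\to1-e^{-\xi}$.

Conversely, the thermal state is a mixture of coherent states $\ket\alpha$, with $|\alpha|^2$ exponentially distributed with mean $\bar n$. For JC pulses we may apply (\ref{conv}) with $\varphi=\arg\alpha$ and $r=|\alpha|-\ln s$. Every component with $|\alpha|\ge s+2\ln s$ then has $P\le4\Phi(-2\ln s)\to0$. The other components have total weight $1-e^{-\xi}+o(1)$.

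\begin{theorem}\label{thermal}
As $\bar n\to\infty$ with $\Omega^2T^2/\bar n$ fixed, the best JC scheme of duration $T$ has
\[
F'=\sqrt{1-\exp\!\big(-\Omega^2T^2/4\bar n\big)}+o(1).
\]
\end{theorem}

This is the formula of \cite{CHJ} with the register dimension $2^K$ replaced by $(\Omega T/2)^2$.

\section{Conversion of a general state}

We now fix a real number $y$, let $N\to\infty$, and find the best fidelity at reach $\sqrt N+y$.

\paragraph{The upper limit.}
The hardest inputs are squeezed against the edge of the disc $|\alpha|\le\sqrt N$. Choose $\varphi$ with $h(\varphi)\le s$. Consider the wave function proportional to $\exp[-(X_\varphi-\mu)^2/w]$, where $0<w<1$. It has
\begin{equation}\label{gauss}
\Pr(X_\varphi<\mu-d)\le e^{-2d^2/w}\qquad(d\ge0).
\end{equation}
For $z=(1+u)/(1-u)$, the Weyl symbol of $z^{a^\dagger a}$ is $(1-u)e^{2u|\alpha|^2}$. We integrate it against the Wigner function for $u\le0$ and continue analytically to $0<u<w$. Markov's inequality then gives
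\begin{equation}\label{mehler}
\Pr(n>N)\le z^{-N}\,\frac{1-u}{\sqrt{(1-uw)(1-u/w)}}\,\exp\frac{2u\mu^2}{1-uw}.
\end{equation}
Let $\psi$ be the normalized truncation of this state to $n\le N$, and put $r=\mu-d$. When the bounds (\ref{gauss}) and (\ref{mehler}) are small, $p=\Pr_\psi(X_\varphi<r)$ is at most a constant times their sum.

Take $w=N^{-1/3}$, $u=w/2$, $d=N^{-1/10}$ and $\mu=\sqrt N-d$. The bound (\ref{gauss}) is $\exp(-2N^{2/15})$. Since $\ln z\ge2u$, the bound (\ref{mehler}) is $\exp(-2N^{1/15}+O(1))$. So $p\to0$, and (\ref{conv}) gives
\begin{equation}\label{upper}
\F\le\Phi\big(2s-2\sqrt N\big)+o(1).
\end{equation}
The leading term $\sqrt N$ does not depend on choosing the vacuum as the residue. If $s<\sqrt N-2d$, then by (\ref{cone}) the test states for $\varphi$ and $\varphi+\pi$ leave the field in asymptotically orthogonal states.

\paragraph{The highest photon numbers.}
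To attain (\ref{upper}), we first treat the range
\begin{equation}\label{range}
\sqrt N-2N^{3/16}\le\sqrt n\le\sqrt N .
\end{equation}
The first link releases the state as a shaped wave packet, in the manner of single-photon pulse shaping \cite{CZKM}. The packet travels at full speed, and a moving front stops it when it reaches the vacuum. Let $R=\ln N$, and let $t$ run from $-y$ to $\sqrt N$. The weights are
\begin{align*}
t\le R:&\quad b_1=N^{-1/4}\sqrt{\Phi'(2t)/\Phi(-2t)},\qquad b_j=1\ \ (j\ge2);\\
t>R:&\quad b_j=0\ \ (j\le t^2),\qquad b_j=1\ \ (j>t^2).
\end{align*}
They do not depend on $n$. Since $b_1=O(N^{-1/4}\sqrt R)$ for $t\le R$, they are admissible for large $N$. All estimates below are uniform on the range (\ref{range}).

Put $\rho=\sqrt n-t$ and $c_m=e^{-\rho^2/2}\rho^m/\sqrt{m!}$. These amplitudes obey $\dot c_m=\sqrt{m+1}\,c_{m+1}-\sqrt m\,c_{m-1}$. The tail $Q=\sum_{m\ge n}c_m^2$ therefore obeys $\dot Q=-2\sqrt n\,c_nc_{n-1}$. It follows that the unit vector
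\begin{equation}
u(t)=\sqrt Q\,\ket{n,0}+\sum_{m<n}c_m\ket{m,n-m}
\end{equation}
solves (\ref{model}) exactly for $t<\sqrt n$, with the reference weights $\tilde b_1=c_n/\sqrt Q\le1$ and $\tilde b_j=1$ for $j\ge2$. We bound its defect under the actual weights.

\emph{Release, $-y\le t\le R$.} For $|t|\le2R$, Stirling's formula gives
\[
c_n^2=n^{-1/2}\Phi'(2t)\big(1+O(R^3/\sqrt N)\big),\qquad
-\dot Q=\frac{2nc_n^2}\rho=2\Phi'(2t)\big(1+O(R^3/\sqrt N)\big).
\]
By (\ref{tail}), $Q(2R)\le e^{-4R^2}$, whereas $\Phi(-2R)\ge e^{-3R^2}$ for large $N$. Integrating from $t$ to $2R$ yields
\begin{equation}\label{Q}
Q(t)=\Phi(-2t)\big(1+O(R^3/\sqrt N)\big)\qquad(-y\le t\le R).
\end{equation}
Since $n/N=1-O(N^{-5/16})$, we get $\tilde b_1=b_1(1+O(N^{-5/16}))$. The defect is at most $\sqrt n\,|b_1-\tilde b_1|=O(N^{-1/16}\sqrt R)$, and its integral tends to zero.

\emph{Travel, $R<t\le t_1=\sqrt n-2R^2/\sqrt n$.} The weights differ only on links whose two ends have $m\ge n-t^2=\rho^2+2\rho t$. The exponent in (\ref{tail}) for this event is
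\[
\Big(\sqrt{\rho^2+2\rho t}-\rho\Big)^2\ge\frac{\rho t^2}{\rho+2t}\ge\frac t3\min(t,\rho)\ge\frac{R^2}3 .
\]
The last step uses $t>\sqrt n/2$ when $\rho<t$. The defect is at most $2\sqrt n\,e^{-R^2/6}$, and its integral tends to zero.

\emph{Capture, $t>t_1$.} At $t_1$ we have $\rho\to0$, so $u(t_1)=\ket{0,n}+o(1)$. From then on we compare with the constant vector $\ket{0,n}$, whose defect is $b_n$. This is at most $1$ on an interval of length $2R^2/\sqrt n$, and it vanishes for $t\ge\sqrt n$.

The evolution $U$ thus takes $u(-y)$ to $\ket{0,n}+o(1)$. By unitarity and (\ref{Q}),
\begin{equation}\label{fast}
|\bra{0,n}U\ket{n,0}|^2=Q(-y)+o(1)=\Phi(2y)+o(1).
\end{equation}

\paragraph{All photon numbers.}
Lower photon numbers have time to spare, and Theorem~\ref{approx} can handle them. A short first stage chooses between the two schemes coherently. Add a flag qubit in the state $0$, and repeat the following round $\ell=\lceil N^{3/8}\rceil$ times.
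\begin{enumerate}
\item Run (\ref{model}) for a duration $\pi/\sqrt N$, with $b_1$ equal to the flag value and all other weights zero.
\item Apply $\mathrm{diag}(1,-1)$ and then $e^{-i\vartheta\sigma_y}$ to the flag, where $\vartheta=\pi/(2\ell)$.
\end{enumerate}
The total reach is $O(N^{-1/8})$.

When $b_1=1$, the generator has eigenvalues $\pm i\sqrt n$ on the span of $\ket{n,0}$ and $\ket{n-1,1}$. (For $n=0$ only the first vector is present.) On each eigenvector, one round acts on the flag as $e^{-i\vartheta\sigma_y}e^{\pm i\omega\sigma_z/2}$ up to a phase, where
\[
\omega=\pi\Delta/\sqrt N\in[0,\pi],\qquad\Delta=\sqrt N-\sqrt n .
\]
For $\omega=0$ the $\ell$ rounds flip the flag. The amplitude for no flip is therefore at most $\ell\omega/2$. With $\cos\zeta=\cos\vartheta\cos(\omega/2)$, the amplitude for a flip has modulus
\[
\frac{\sin\vartheta\,|\sin\ell\zeta|}{\sin\zeta}\le\frac{\vartheta}{\sin(\omega/2)}\le\frac{\pi^2}{2\ell\omega}.
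\]
Up to probability $O(N^{-1/8})$, the flag is thus $1$ when $\Delta<N^{1/16}$ and $0$ when $\Delta>N^{3/16}$.

We next swap the lowest counter bit into a spare qubit. The counter is then $0$ again, and the field has $n$ or $n-1$ photons, as recorded by the spare qubit. If the flag is $1$, we run the scheme of (\ref{fast}). If it is $0$, we run the model evolution of Theorem~\ref{approx} with cutoff $\lfloor(\sqrt N-N^{1/16})^2\rfloor$ and $\varepsilon=1/N$. The latter finishes before $\sqrt N+y$, and its weights are then set to zero.

The branches labelled by flag and spare qubit stay orthogonal. Apart from a total weight $O(N^{-1/8})$, each branch runs a scheme valid for its photon number. So every $\ket n$ reaches the vacuum with probability at least $\Phi(2y)-o(1)$. The vectors $\chi_n$ are orthogonal, because counter and spare qubit add up to $n$ in $\chi_n$. Hence (\ref{reduce}) applies. The reach of the first stage is absorbed by an arbitrarily small decrease of $y$. Together with (\ref{upper}), and with $x=2y$, this proves our main result.

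\begin{theorem}\label{normal}
Fix a real $x$. The supremum of $\F$ over all schemes with
\[
\Omega T\le2\sqrt N+x\quad\text{(JC)}\qquad\text{or}\qquad
\Lambda\le\frac\pi2\Big(\sqrt N+\frac x2\Big)\quad\text{(Rabi)}
\]
tends to $\Phi(x)$ as $N\to\infty$. The limit is attained with $K+3$ qubits, and no number of extra qubits improves it.
\end{theorem}

For a fixed error $\varepsilon$, the least JC time is therefore $\Omega T=2\sqrt N+\Phi^{-1}(1-\varepsilon)+o(1)$.

\paragraph{Zero error.}
Suppose that $\F=1$. The output field is then the vacuum, so (\ref{cone}) gives $\Phi(2r-2s)\le p$ for every test state. Take
\[
w=\tfrac18,\qquad u=\tfrac19,\qquad\mu=0.97\sqrt N,\qquad d=0.026\sqrt N,
\]
so that $z=5/4$ and $r=0.944\sqrt N$. The exponent in (\ref{gauss}) is $16(0.026)^2N>0.0108N$. The exponent in (\ref{mehler}) is $[\ln\frac54-\frac{16}{71}(0.97)^2]N>0.011N$. Thus $p=O(e^{-0.0108N})$. If $s\le1.015\sqrt N$, however, then $\Phi(2r-2s)\ge\Phi(-0.142\sqrt N)\ge e^{-0.0101N}$ for large $N$. This is a contradiction.

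Rabi gates are never exact. They make $U^\dagger\ket{0,1}$ a finite sum of coherent states times register vectors. The state $\ket1$ is not a finite combination of coherent states, since the function $z$ is linearly independent of the exponentials $e^{\alpha z}$.

\begin{theorem}\label{zero}
For large $N$, the infimum of the JC times for exact conversion lies between $2.03\sqrt N/\Omega$ and $\pi\sqrt N/\Omega$. No finite sequence of Rabi gates gives exact conversion.
\end{theorem}

\section{The reverse conversion}

The inverse of a scheme has the same reach and the same overlaps. Theorems~\ref{exact}, \ref{approx}, \ref{normal} and \ref{zero} therefore also describe the map $\ket{0,n}\to\ket{n,0}$ from the qubits to the field.

One may ask whether an encoding other than number states is cheaper. We use the criterion of \cite{FO}. The field starts in the vacuum, and the register is discarded after the scheme. An arbitrary decoder then acts on the field. Let $F_e$ be the entanglement fidelity for the maximally mixed input of $K$ qubits, and let $\varrho$ be the resulting field state. Proposition~1 of \cite{FO} states that, for every projector $\Pi$ of rank $k$,
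\begin{equation}\label{FO}
\sqrt{F_e}\le k/2^K+\sqrt{1-\mathrm{Tr}\,\varrho\Pi}.
\end{equation}

We construct $\Pi$ from the light cone. By (\ref{cone}), $X_\varphi-h(\varphi)$ in the state $\varrho$ is stochastically smaller than a vacuum quadrature. The Husimi distribution $\bra\alpha\varrho\ket\alpha/\pi$ adds independent noise of variance $1/4$. It therefore gives weight at most $\Phi(-\sqrt2K)$ to the half-plane $\mathrm{Re}(\alpha e^{-i\varphi})>h(\varphi)+K$.

Take $K\ge3$ equally spaced directions $\varphi_l$, with their common offset chosen so that the mean of $h(\varphi_l)$ is at most $s$. The polygon
\[
D=\{\alpha:\ \mathrm{Re}(\alpha e^{-i\varphi_l})\le h(\varphi_l)+K\ \text{ for all } l\}
\]
has Husimi weight at least $1-\eta$, where $\eta=K\Phi(-\sqrt2K)\to0$. Its perimeter is at most $2K\tan(\pi/K)(s+K)$. By the isoperimetric inequality its area is at most $\pi(1+o(1))(s+K)^2$.

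The operator $E=\int_D\ket\alpha\bra\alpha d^2\alpha/\pi$ satisfies $0\le E\le1$, $\mathrm{Tr}\,E=\mathrm{area}(D)/\pi$ and $\mathrm{Tr}\,\varrho E\ge1-\eta$. Let $\Pi$ project on its eigenvalues above $1-\sqrt\eta$. Then $k\le(1+o(1))(s+K)^2$ and $1-\mathrm{Tr}\,\varrho\Pi\le\sqrt\eta$. So (\ref{FO}) becomes
\begin{equation}
\sqrt{F_e}\le(1+o(1))\,(s+K)^2/2^K+o(1).
\end{equation}

This bound is attained. Run the model evolution of Theorem~\ref{approx} backwards, with a cutoff $N<2^K$ and $\varepsilon=1/N$. Its reach is $\sqrt N+O(\sqrt K)$. It leaves $\ket{0,j}$ unchanged for $j>N$, and takes it to $\ket{j,0}+o(1)$ for $j\le N$. Decode each number state as its binary string. The Kraus operator belonging to the final counter value $0$ then has trace $(N+1)(1-o(1))$. Hence $\sqrt{F_e}\ge(1-o(1))(N+1)/2^K$.

\begin{theorem}\label{reverse}
Fix $0<f<1$. Over all encodings and decoders, the least cost of loading $K$ qubits into one mode with $F_e\ge f$ is, as $K\to\infty$,
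\[
\Omega T=\big(2f^{1/4}+o(1)\big)\,2^{K/2}\quad\text{(JC)},\qquad
\Lambda=\Big(\frac\pi2f^{1/4}+o(1)\Big)\,2^{K/2}\quad\text{(Rabi)}.
\]
One extra qubit suffices.
\end{theorem}

For comparison, the energy bounds of \cite{FO} (their Proposition~1 and Lemma~3) give $\Lambda\ge(f^{3/4}/\sqrt3-o(1))\,2^{K/2}$. The true constant is larger by the factor $\pi\sqrt3/(2\sqrt f)>2.7$.

\section{Conclusions}

Given control of the register, the binary conversion of a field mode needs no nonlinear atom--field interaction. Ordinary JC pulses perform it exactly with one extra qubit. The fastest conversion is set by a light cone in phase space. Its fidelity rises from $0$ to $1$ around $T=2\sqrt N/\Omega$, along the normal curve, within a window of width of order $1/\Omega$.

We have not optimized the number of pulses or of register gates, which is much larger than in \cite{Hastrup,FO}. The final correction in Theorem~\ref{exact} is shown to exist but is not given explicitly. The leading constant for zero error is only located between $2.03$ and $\pi$, and its value remains open.

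\end{document}
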